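\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\sub}[1]{\refstepcounter{equation}\medskip\noindent\theequation\ \textit{#1}\ }
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
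\newcommand{\bE}{\mathbb E}
\newcommand{\sw}{\mathsf w}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{\textbf{An integral index formula for the moduli\\ of $G$-bundles on a curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We lift the Teleman--Woodward index formula for the stack of
$G$-bundles on a curve to algebraic $K$-theory with integer coefficients.
The Atiyah--Bott classes are allowed to vary over a smooth base, and their
index is computed in the Grothendieck group of the base, torsion included.
The answer is a sum over Verlinde conjugacy classes, deformed so as to stay
distinct and regular modulo every prime. The method also shows that the
$\gamma$-classes of the moduli space of stable vector bundles of rank $r$
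and coprime degree vanish above degree $r(r-1)(g-1)$ in integral algebraic
$K$-theory.
\end{abstract}

\section*{Introduction}

Fix a smooth complex projective curve $\Sigma$ of genus $g$ and a connected
reductive group $G$ with free $\pi_1$, and let $\fM$ be the stack of
$G$-bundles on $\Sigma$. An admissible line bundle, twisted by $n$ universal
vector bundles, has a coherent total direct image under
$\Sigma^n\times\fM\to\Sigma^n$. The main theorem of Teleman and Woodward
\cite[Theorems 2.15, 2.18]{tw} determines the \emph{topological} $K$-class
of this direct image, by expressing its pairings with cycles as sums of
Verlinde type. Here we determine its class in the \emph{algebraic}
Grothendieck group $K_0(\Sigma^n)$, without inverting any prime. This is
much finer information. Already for $n=1$, topological $K$-theory forgets
the Jacobian, and a Chern character in rational Chow groups would still
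forget its torsion points.

The formula of \cite{tw} has been applied to Higgs bundles \cite{agp,hl} and
extended to Hamiltonian loop group spaces \cite{lo}; for line bundles,
groups with torsion in $\pi_1$ are treated in \cite{me}. These results are
numerical. Nearest to our question is the computation in \cite{moppz} of the
Chern character of the Verlinde bundles, in the rational cohomology of the
moduli of curves.

Our answer is a sum over partitions of $\{1,\dots,n\}$, in which each block
contributes a diagonal. In its simplest form (Theorem~\ref{tame}) it has
denominators, at the primes modulo which Verlinde classes collide. To remove
them, we raise the level and compensate with exterior powers of index
bundles. The generating function of these powers deforms the Verlinde
classes, and we show that a suitable deformation separates them in every
characteristic at once. The only remaining denominator is a power series
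divisible by no prime, and this can be cancelled. The outcome is
Theorem~\ref{main}, our main result. It expresses every index as a universal
integer combination of diagonal classes (Corollary~\ref{integers}).

The proof starts from the affine Weyl anti-symmetry found in \cite{tw}. We
let the Hecke point move and collide with the other points, and we avoid
dividing by $2$. Once the Verlinde classes are separated, the resulting
relations determine the algebraic index from the numerical one. The formula
of \cite{tw} for even classes is thus an input, serving as initial condition.

Teleman and Woodward applied their theorem to the Newstead--Ramanan
conjecture, known before in ranks $2$ and $3$ \cite{gi,kl}. They left open
whether the $\gamma$-classes in question vanish in algebraic $K$-theory
\cite[\S7]{tw}. For vector bundles we prove that they do, integrally
(Theorem~\ref{nr}).

Section~\ref{s1} introduces the index with parameters, and \S\ref{s2} states
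the formulae. We establish the symmetry in \S\ref{s3}, separate the Verlinde
classes in \S\ref{s4} and conclude in \S\ref{s5}. The last two sections
treat K\"ahler differentials and the application.

\medskip\noindent\textit{Notation.}
$T$ is a maximal torus, of dimension $\ell$, with co-weight lattice $\Pi$
and Weyl group $W$. We write $\rho$ for half the sum of the positive roots
and $\Delta=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$. Representations
are identified with their characters in $R_G=R_T^W$, and
$\partial_\gamma e^\mu=\mu(\gamma)e^\mu$ for $\gamma\in\Pi$. A point of $T$
is \emph{regular} if $\Delta^2\ne0$ there. As $\pi_1G$ is free, $W$ acts
freely on the regular points in every characteristic (Steinberg). We choose
representations $X_1,\dots,X_\ell$ consisting of fundamental representations
and a basis of characters of $G$; they are coordinates on $T/W$ over $\Z$.

\section{Atiyah--Bott classes with parameters}\label{s1}

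\sub{The classes.}
Let $S$ be a smooth quasi-projective variety. Choose a theta characteristic
$\sqrt K$, write $\pi$ for any projection along $\Sigma$, and put
$\pi_!a=R\pi_*(a\otimes\sqrt K)$. A representation $U$ gives a vector bundle
$E^*U$ on $\Sigma\times\fM$. For a perfect complex $a$ on $\Sigma\times S$,
set
\[
E^*_aU=\pi_!(E^*U\otimes a)\qquad\text{on }\fM\times S.
\]
For $a=\cO$ this is the index bundle $E^*_\Sigma U$. If $a$ is the
restriction of $\sqrt K^{\,-1}$ to the graph of $x:S\to\Sigma$, it is the
evaluation bundle $E^*_xU$. The direct image in the Introduction, which
encodes the odd Atiyah--Bott classes, arises from the projections
$x_i:\Sigma^n\to\Sigma$.

\sub{Levels.}\label{levels}
The line bundle $D_\Sigma V=\det^{-1}E^*_\Sigma V$ has \emph{level}
$\sum_\mu\mu\otimes\mu$, summed over the weights of $V$. (Our forms are
positive on $\Pi$; in \cite{tw} they are positive on the compact torus.)
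We consider line bundles $\cL=D_\Sigma V$ with $V$ a virtual representation.
For semi-simple $G$ we allow all line bundles, the level being extended by
linearity. For other groups some normalisation is needed, since the
algebraic index distinguishes line bundles with the same Chern class. Put
$c=\sum_{\alpha>0}\alpha\otimes\alpha$. A line bundle of level $h$ is
\emph{admissible} if $h'=h+c$ is positive definite.

\sub{The index.}\label{strata}
We recall some facts from \cite[\S1]{tw}; see also \cite[\S2.1]{hl}. The
Shatz strata of $\fM$ are labelled by a discrete set of rational co-weights
$\xi$. The centre $\fZ_\xi$ of a stratum is the stack of semi-stable bundles
of slope $\xi$ for the centraliser $G_\xi$. Complexes on $\fZ_\xi$ are
graded by the weights of $\xi$. Below, $C$ denotes various constants.
\begin{enumerate}\itemsep0pt
\item[(a)] $\fZ_\xi$ is the quotient of a smooth quasi-projective variety by
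a general linear group. Twisting by bundles for the centre of $G_\xi$ shows
that only finitely many isomorphism classes of stacks occur.
\item[(b)] $\cL$ has weight $-h(\xi,\xi)$. The summand $U_w$ of weight $w$ in
$E^*U$ is semi-stable of slope $w$ along $\Sigma$, and $|w|\le C|\xi|$.
\item[(c)] If $\Omega^\pm$ are the parts of positive and negative weight in
the cotangent complex $\Omega$ of $\fM$, then $\Omega^+$ is the conormal
bundle of the stratum. The inverse Euler complex is
\[
\bE_\xi=\Sym\big(\Omega^-\oplus(\Omega^+)^\vee\big)\otimes
\det{}^{-1}\Omega^+\,[-\operatorname{rk}\Omega^+].
\]
Its weights are at most $-c(\xi,\xi)+C|\xi|$. All weights of
$\lambda^j\Omega\otimes\bE_\xi$ are $\le0$, for every $j$.
\end{enumerate}
Call a perfect complex $\cE$ on $\fM\times S$ \emph{moderate} if its weights
on $\fZ_\xi\times S$ are at most $C(1+|\xi|)$. Tensor products and exterior
powers of the $E^*_aU$ are moderate. For admissible $\cL$, the total direct
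image of $\cL\otimes\cE$ on $S$ is coherent, and its class
$\Ind_S(\cL\otimes\cE)\in K_0(S)$ is
\begin{equation}\label{loc}
\Ind_S(\cL\otimes\cE)=\sum\nolimits_\xi
\Ind_S(\fZ_\xi\times S;\ \cL\otimes\cE\otimes\bE_\xi).
\end{equation}
Only weight zero contributes, so the sum is finite. This is
\cite[\S1.11]{tw}, where $S=\Sigma^n$. The proof filters the sheaves of local
cohomology, so it holds in algebraic $K$-theory and for any $S$.

Call a difference of moderate vector bundles \emph{null} if it restricts to
the zero character on every diagonalisable group of automorphisms of a point
of $\fM\times S$. Since $\Sigma$ is connected, $E^*_xU-E^*_{x'}U$ is null
for any $x,x':S\to\Sigma$.

\begin{lemma}\label{nil}
There is an integer $N$, depending on $S$, such that
$\Ind_S(\cL\otimes\cE\otimes\beta_1\cdots\beta_N)=0$ for all moderate $\cE$
and null $\beta_i$.
\end{lemma}

\begin{proof}
By \eqref{loc} and (a), it suffices to show that long products of null
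classes vanish in $K_0$ of a single quotient $[Q/\GL_m]=\fZ_\xi\times S$.
By the splitting principle, this group injects into $K_0^D(Q)$, where $D$ is
the diagonal torus. An integral $D$-stable subvariety of $Q$ has a dense open
subset of the form $D/D'\times Q'$ \cite[Proposition 4.10]{th}. Equivariant
bundles there are bundles on $Q'$ graded by the characters of $D'$, so a null
class vanishes after shrinking $Q'$. By the localisation sequence,
multiplication by a null class lowers the filtration of $K_0^D(Q)$ by
dimension of support. Any $N>\dim Q$ will do.
\end{proof}

\section{The index formulae}\label{s2}

\sub{Deformed Verlinde classes.}\label{deformed}
Fix an admissible $\cL$, representations $U_1,\dots,U_n$ and
$V_1,\dots,V_m$, and a line bundle $Y$ of degree $\nu$ on $\Sigma$. With
formal variables $z=(z_1,\dots,z_m)$, put
\[
\Lambda_z=\bigotimes\nolimits_j\lambda_{-z_j}(E^*_YV_j),\qquad
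\text{where }\lambda_{-z}=\sum\nolimits_k(-z)^k\lambda^k .
\]
The classes $\ep=1-\sqrt K$ and $\eta=Y-1$ in $K_0(\Sigma)$ satisfy
$\ep^2=\ep\eta=\eta^2=0$. We also use $\ep,\eta$ as variables subject to these
relations, along with variables $t_i$ such that $t_i^2=0$. Consider the
function on $T$
\[
\Psi(u)=\sum\nolimits_it_iU_i(u)-\sum\nolimits_j
\Tr_{V_j}\mathrm{Li}_2\big((1+\eta)z_ju\big).
\]
Put $H=h'-\operatorname{Hess}\Psi$ and
$\theta=\prod_\alpha(1-e^\alpha)/\det H$, with the product over all roots and
the determinant in a basis of $\Pi$.

Let $F_\rho$ be the set of $f\in T$ with
$e^{h'\gamma}(f)=(-1)^{2\rho(\gamma)}$ for all $\gamma\in\Pi$. It has
$|F|=\det h'$ elements. Sums and products over $f$ will range over
$F_\rho^{\rm reg}/W$. Each $f\in F_\rho$ has a unique formal deformation
$\tilde f=fe^\zeta$ with $h'\zeta=d\Psi(\tilde f)$. Its value $f_z$ at
$t=\eta=0$ solves the equations
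\begin{equation}\label{chi}
\chi^\gamma:=(-1)^{2\rho(\gamma)}e^{-h'\gamma}
\prod\nolimits_j\prod\nolimits_{\mu\in V_j}(1-z_je^\mu)^{\mu(\gamma)}=1,
\qquad\gamma\in\Pi .
\end{equation}
When evaluating $H$ or $\theta$ at $f_z$ we set $t=\eta=0$. For regular $f$,
define
\begin{align*}
Z_f&=\theta(f_z)^{1-g}\prod\nolimits_j\det\nolimits_{V_j}(1-z_jf_z)^\nu,\\
\Phi_f&=\Psi(\tilde f)-\tfrac12h'(\zeta,\zeta)+\ep\log\theta(\tilde f).
\end{align*}
For non-empty $B\subset\{1,\dots,n\}$, let $\Phi_{f,B}$ be the coefficient of
$\prod_{i\in B}t_i$ in $\Phi_f$. It is a combination of $1,\ep,\eta$ over
$\C[[z]]$.

We shall use the theorem of Teleman and Woodward in the form
\begin{equation}\label{num}
\Ind(\fM;\cL\otimes\Lambda_z\otimes E^*_xU)=\sum\nolimits_fZ_f\,U(f_z).
\end{equation}
This is \cite[Theorem 2.15]{tw}, once $\lambda_{-z}(E^*_YV)$ is rewritten as
$\lambda_{-z}(E^*_xV)^\nu\exp(-\sum_kz^kE^*_\Sigma\psi^kV/k^2)$ with the Adams
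operations $\psi^k$, as in the proof of \cite[Theorem 6.4]{tw}.

\sub{The formula.}
Let $a_1,\dots,a_n\in K_0(\Sigma\times S)$ and $a_B=\prod_{i\in B}a_i$. With
$\mathcal P$ ranging over the partitions of $\{1,\dots,n\}$, our formula is
\begin{equation}\label{formula}
\Ind_S\Big(\cL\otimes\Lambda_z\otimes\bigotimes_{i=1}^nE^*_{a_i}U_i\Big)
=\sum_fZ_f\sum_{\mathcal P}\prod_{B\in\mathcal P}\pi_!(a_B\,\Phi_{f,B}).
\end{equation}
The right side is to be expanded as a combination of the \emph{diagonal
classes}
\begin{equation}\label{diag}
\prod\nolimits_{B\in\mathcal P}\pi_!(a_Bb_B),\qquad b_B\in\{1,\ep,\eta\},
\end{equation}
whose coefficients are sums over $f$. For evaluation bundles on $S=\Sigma^n$,
these classes are supported on the partial diagonals. We first take $m=0$.

\begin{theorem}[Undeformed formula]\label{tame}
If there are no $V_j$, the coefficients in \eqref{formula} lie in
$\Z[1/|F|]$, and the formula holds in $K_0(S)[1/|F|]$.
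\end{theorem}

For the integral statement, let $V_1,\dots,V_m$ be the \emph{standard list}:
four copies of each $X_i$, the products $X_i\otimes X_j$ with $i<j$, the
squares $\lambda^2X_i$, and one character chosen to make
$\bigotimes_j\det V_j$ trivial. Put
\[
\delta=\prod\nolimits_f(\Delta^2\det H)(f_z).
\]

\begin{theorem}[Integral index formula]\label{main}
Take the standard list, $\nu\ge g$, and
$\cL=\cL_0\otimes\bigotimes_jD_\Sigma V_j$ with $\cL_0$ admissible.
\begin{enumerate}\itemsep0pt
\item[(i)] The series $\delta$ lies in $\Z[[z]]$ and is non-zero modulo every
prime. A power $\delta^N$ multiplies all coefficients in \eqref{formula}
into $\Z[[z]]$.
\item[(ii)] The left side of \eqref{formula} is a polynomial in $z$. It is
the unique element of $K_0(S)[z]$ which satisfies \eqref{formula} in
$K_0(S)[[z]]$ after both sides are multiplied by $\delta^N$.
\end{enumerate}
\end{theorem}

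For large $\nu$, the undeformed index for $\cL_0$ is a coefficient of this
polynomial, up to sign (Lemma~\ref{top}). This gives the following.

\begin{corollary}\label{integers}
For every admissible $\cL_0$, the class
$\Ind_S(\cL_0\otimes\bigotimes_iE^*_{a_i}U_i)\in K_0(S)$ is an integer
combination of the classes \eqref{diag}, for $\nu$ large. The integers are
computed from finitely many Taylor coefficients of \eqref{formula}, and depend
only on $G$, the level, $g$, $\nu$ and the $U_i$. If $g\ne1$, the choices
$b_B\in\{1,\ep\}$ suffice.
\end{corollary}

\begin{example}
Let $m=0$. If $S$ is a point and all $a_i=1$, then $\pi_!1=0$ and
$\pi_!\ep=1-g$. The right side of \eqref{formula} becomes the coefficient of
$t_1\cdots t_n$ in $\sum_f\theta(\tilde f)^{1-g}$, as in \cite{tw}. If instead
$n=1$ and $U$ has highest weight $\mu$, then
$\Phi_{f,\{1\}}=U(f)(1+2w\ep)$, where $2w=|\mu+\rho|^2-|\rho|^2$ in the metric
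dual to $h'$. The index of $\cL\otimes E^*U$ over $\Sigma$ is then its rank
times $K^{-w}$, in agreement with \cite{moppz}.
\end{example}

\begin{example}
Let $G=\GL(1)$ at level $h$, with $m=0$ and with $j$ characters of weight $1$
and $j$ of weight $-1$. A partition into pairs, with all $b_B=1$, has
coefficient $\pm h^{g-j}$. So the denominators in Theorem~\ref{tame} do
occur. Deforming by $V=\C$ replaces $u^h=1$ with $u^h=1-zu$, whose
discriminant $\pm h^h\pm(h-1)^{h-1}z^h$ is divisible by no prime.
\end{example}

\sub{Denominators.}\label{denom}
Write $\partial_U\Phi_f$ for the coefficient of $t_0$ in $\Phi_f$, after
$t_0U$ has been added to $\Psi$. Since $\tilde f$ is a critical point,
\[
\partial_U\Phi_f=U(\tilde f)+\ep\,\partial_{t_0}\log\theta(\tilde f).
\]
This is linear in $U$, equals $1$ for $U=1$, and depends only on a finite jet
of $U$ at $f_z$. The point $\tilde f$ solves
$\chi^\gamma\prod_i(1+t_i\partial_\gamma U_i)=1$, with $(1+\eta)z$ in place of
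$z$. These equations have integer coefficients and logarithmic Jacobian $-H$.
By Hensel's lemma, $\partial_U\Phi_f$ has coefficients in the ring generated
over $\Z[[z]]$ by the coordinates of $f_z$ and the inverse of
$(\Delta^2\det H)(f_z)$. The same then holds for the $\Phi_{f,B}$, and it is
clear for $Z_f$.

\section{Affine Weyl symmetry}\label{s3}

\sub{The action.}
Fix $x:S\to\Sigma$. Let $\fB\to\fM\times S$ be the bundle of reductions at $x$
to the Borel subgroup with negative roots. It carries the weight line bundles
$e^\mu$, as well as $v=x^*\sqrt K$, $q=v^2$ and $y=x^*Y$. Put
\[
\cW=\cL\otimes\Lambda_z\otimes\prod\nolimits_i(1+t_iE^*_{a_i}U_i),\qquad
P=e^\rho R_T[v^{\pm1},y][[z]][t].
\]
Define $\cJ:P\to K_0(S)[[z]][t]$ by
$\cJ(e^\rho\varphi)=\Ind_S(\fB;\cW\otimes\varphi)$, where a variable $t_i$
occurring in $\varphi$ stands for $t_i\,x^*a_i$. By the Borel--Weil--Bott
theorem,
\begin{equation}\label{bwb}
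\cJ(\psi)=\Ind_S\big(\cW\otimes E^*_x\sw(\psi)\big),\qquad
\sw(\psi):=\Delta^{-1}\sum\nolimits_{w\in W}\operatorname{sgn}(w)\,w\psi .
\end{equation}
For $\gamma\in\Pi$, let $\tau_\gamma e^\mu=q^{-\mu(\gamma)}e^\mu$ and
$\nabla_\gamma U=(\tau_\gamma U-U)/(v^{-1}-v)\in R_T[v^{\pm1}]$. The operators
\[
T_\gamma=(-1)^{2\rho(\gamma)}e^{-h'\gamma}v^{h'(\gamma,\gamma)}
\prod\nolimits_i(1+t_i\nabla_\gamma U_i)
\prod\nolimits_j\lambda_{-yz_j}(\nabla_\gamma V_j)\cdot\tau_\gamma
\]
combine with $W$ into an action of $W\ltimes\Pi$ on $P$. At $v=y=1$, $t=0$,
the operator $T_\gamma$ is multiplication by $\chi^\gamma$. A root $\alpha$
gives an affine reflection $r_\alpha=s_\alpha T_{\alpha^\vee}$. The following
refines \cite[Proposition 3.3]{tw}.

\begin{proposition}\label{sym}
For all $\psi\in P$, $\gamma\in\Pi$ and roots $\alpha$, the elements
\begin{equation}\label{rel}
(T_\gamma-1)\psi\qquad\text{and}\qquad
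(1+r_\alpha)\frac{\psi}{1-e^{-\alpha}q^{-1}}
\end{equation}
belong to $P$ and are annihilated by $\cJ$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be the highest root of a simple factor and $\varpi$ a local
equation of $x$. Adjoining $\varpi^{-1}\fg_{-\vartheta}$ to the Iwahori
subgroup defines a $\mathbb P^1$-fibration $\mathsf p:\fB\to\fM'$, with
relative canonical bundle $\omega=e^\vartheta q$. On its fibres, $e^\mu$ has
degree $-\mu(\vartheta^\vee)$ and $\cL$ has degree
$h(\vartheta^\vee,\vartheta^\vee)/2$. For a line bundle $N$ of fibre degree
$d$, put $N^\dagger=N\otimes\omega^{d+1}$. Then
$R\mathsf p_*N\cong R\mathsf p_*N^\dagger[1]$ for $d\ge0$, while
$R\mathsf p_*N=0$ for $d=-1$ \cite{de}.

Since $\rho(\vartheta^\vee)+1=c(\vartheta^\vee,\vartheta^\vee)/2$, the
involution $\dagger$ on the bundles $\cL\otimes e^\mu v^j$ corresponds to the
operator $r^0=r_\vartheta|_{z=t=0}$ on the monomials $e^{\rho+\mu}v^j$. The
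invariants of $r^0$ are spanned by fixed monomials, which have $d=-1$, and by
sums of two exchanged monomials. They have index zero, even after tensoring
with a complex pulled back from $\fM'$.

Next, choose a large integer $n_0$ and put
$n_\mu=n_0+\lceil\mu(\vartheta^\vee)/2\rceil$. For a representation $U$, the
lattice $\bigoplus_\mu\varpi^{n_\mu}U_\mu[[\varpi]]$ is stable under the
enlarged subgroup. It defines a subsheaf of $E^*U$ which descends to
$\Sigma\times\fM'$. The quotient is filtered by line bundles along $x$. Thus
$E^*_aU$ is built from a pull-back from $\fM'$ and a filtered complex of class
$x^*a\cdot Q_U$, where
\[
Q_U=v\sum\nolimits_{\mu\in U}e^\mu\,\frac{1-q^{n_\mu}}{1-q}.
\]
For index purposes, $\cW$ is therefore the product of $\cL$, a pull-back from
$\fM'$, and
\[
\Xi=\prod\nolimits_i(1+t_iQ_{U_i})\prod\nolimits_j\lambda_{-yz_j}(Q_{V_j}).
\]
From $n_\mu-n_{s_\vartheta\mu}=\mu(\vartheta^\vee)$ we get
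$s_\vartheta\tau_{\vartheta^\vee}Q_U-Q_U=s_\vartheta\nabla_{\vartheta^\vee}U$.
Hence $r_\vartheta=\Xi^{-1}r^0\,\Xi$, and $\cJ$ annihilates the invariants of
$r_\vartheta$. The second expression in \eqref{rel} is such an invariant; it
lies in $P$ because, for $r^0$ and a monomial $\psi$, it is a finite geometric
series. The corresponding statements for the simple reflections in $W$ follow
from \eqref{bwb}. So $\cJ$ is anti-invariant under the affine Weyl group, and
conjugation gives the assertion for every $r_\alpha$, and for $\gamma$ in the
co-root lattice.

If $G$ is not semi-simple, there remain the elements $\sigma=w\tau_\gamma$ of
length zero. These normalise the Iwahori subgroup, so they act on $\fB$ by
modification at $x$. The line bundle $e^\mu$ pulls back to $\sigma e^\mu$.
Comparing the old and new lattices with a common sublattice shows, as above,
that $E^*_aU$ changes by $x^*a\cdot w\nabla_\gamma U$. Taking determinants,
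$\cL$ is multiplied by $w(e^{-h\gamma})v^{h(\gamma,\gamma)}$. Finally,
$\sigma$ fixes $e^\rho$ for the action at level $c$, and
$\operatorname{sgn}(w)=(-1)^{2\rho(\gamma)}$. Invariance of the index under
this automorphism thus reads $\cJ\circ T_\gamma=\cJ$.
\end{proof}

We now exhibit solutions of these relations, putting $v=1-\ep$ and $y=1+\eta$.

\begin{lemma}\label{gauss}
For regular $f\in F_\rho$, the functional
$\psi\mapsto\partial_{\sw(\psi)}\Phi_f$ annihilates the elements \eqref{rel}.
\end{lemma}

\begin{proof}
Work over $\C$ and put $v=e^{-\hbar/2}$, so that $\ep=\hbar/2$ modulo
$\hbar^2$. Fix a value of $e^\rho(f)$ and consider the Gaussian average
$\mathsf G(e^\mu)=e^\mu(f)\,e^{\hbar|\mu|^2/2}$. Expanding $|\mu-h'\gamma|^2$
shows that it is invariant under $T^0_\gamma=T_\gamma|_{z=t=0}$. The formal
stationary phase expansion is
\[
\hbar\log\mathsf G(\Delta e^{\Psi/\hbar})=\Psi(\tilde f)-\tfrac12h'(\zeta,\zeta)
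+\tfrac\hbar2\log\theta(\tilde f)+\hbar\cdot\mathrm{const}+O(\hbar^2).
\]
Differentiating in the direction $\sw(\psi)$, we find
\[
\partial_{\sw(\psi)}\Phi_f\equiv
\mathsf G\big(\Delta\,\sw(\psi)\,e^{\Psi/\hbar}\big)\big/
\mathsf G\big(\Delta\,e^{\Psi/\hbar}\big)\pmod{\hbar^2}.
\]
The right side is anti-invariant under $W$ and invariant under
\[
e^{-\Psi/\hbar}\,T^0_\gamma\,e^{\Psi/\hbar}
=\exp\big((\tau_\gamma\Psi-\Psi)/\hbar\big)\,T^0_\gamma .
\]
This operator is $T_\gamma$ modulo $\hbar^2$. Indeed,
$v^{-k}-v^k=k\hbar(1+O(\hbar^2))$, and
\[
\log\lambda_{-yz}(\nabla_\gamma V)=-\sum\nolimits_k\frac{(yz)^k}{k}\cdot
\frac{\tau_\gamma\psi^kV-\psi^kV}{v^{-k}-v^k}.
\]
Our functional is therefore $T_\gamma$-invariant. It changes sign under
$r_\alpha$, so in characteristic zero it annihilates the invariants of
$r_\alpha$.
\end{proof}

\section{The Verlinde classes modulo $p$}\label{s4}

In this section $t=\ep=\eta=0$. Applying $\sw$ to \eqref{rel} gives, up to
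sign, the elements
\begin{equation}\label{classical}
\sw\big(\psi(\chi^\gamma-1)\big),\qquad
\sw\Big(\psi\,\frac{\chi^{\alpha^\vee}-1}{1-e^{-\alpha}}\Big),\qquad
\psi\in e^\rho R_T[[z]].
\end{equation}
They span an ideal in $R_G[[z]]$; call the quotient $A$. The algebra
$A_T=R_T[[z]]/(\chi^\gamma-1)_{\gamma\in\Pi}$ is spanned over $\Z[[z]]$ by
$|F|$ monomials, and has the $|F|$ distinct points $f_z$ over $\C[[z]]$. So it
is free of rank $|F|$. As $\sw$ is surjective, $A$ is finite over $\Z[[z]]$.

Call a subring $\mathbb O$ of the fraction field of $\C[[z]]$ \emph{good} if
it contains $\Z[[z]]$ and the coordinates of the $f_z$, and if
$\Delta^2\det H$ is invertible in $A\otimes_{\Z[[z]]}\mathbb O$.

\begin{lemma}\label{split}
For good $\mathbb O$, evaluation at the regular $f_z$ identifies
$A\otimes\mathbb O$ with $\prod_f\mathbb O$.
\end{lemma}

\begin{proof}
After inverting $\Delta^2$, the map $T\to T/W$ is a Galois cover and
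$\sw(\psi)$ is the trace of $\psi/\Delta$. Hence $A_T[\Delta^{-2}]$ is a
Galois cover of $A[\Delta^{-2}]$, with group $W$. It follows that
$A_T[\Delta^{-2}]\otimes\mathbb O$ is finite and flat over $\mathbb O$. It is
\'etale, because $\det H$ is a unit. Its generic fibre consists of the
regular $f_z$, all of which are sections. It is thus the disjoint union of
these sections, and we divide by $W$.
\end{proof}

\begin{proposition}\label{good}
{\rm(i)} If $m=0$, the ring $\Z[1/|F|,e^{\pi i/|F|}]$ is good.

{\rm(ii)} For the standard list and any prime $p$, let $\Z[[z]]_{(p)}$ be the
localisation at the prime ideal $p\Z[[z]]$. Adjoining the coordinates of the
$f_z$ gives a good ring $\mathbb O_p$.
\end{proposition}

\begin{proof}
(i) Here $\det H=|F|$. Suppose that a geometric point of $A[1/|F|]$ lifts to
$u\in T$ with $e^\alpha(u)=1$. We have $\chi^{\alpha^\vee}=e^{-N\alpha}$ for a
divisor $N$ of $|F|$. The fraction in \eqref{classical} then takes the non-zero
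value $-N$ at $u$. The fibre of $T\to T/W$ is a union of local schemes,
permuted transitively by $W$, so the surjection $\sw$ is non-zero on each. Some
element \eqref{classical} therefore fails to vanish at our point, a
contradiction.

(ii) We first find $\ell$ relations which can be solved for $\ell$ of the
variables. If $X_i$ has fundamental highest weight $\omega_i$, take the second
element of \eqref{classical} with $\alpha=\alpha_i$ and
$\psi=e^{\rho-\omega_i}$. If $X_i$ is a character, take the first, with
$\psi=e^\rho$ and with $\gamma=\gamma_i$ lifting the dual basis of $\pi_1G$.
Let $z'$ be the variables attached to one copy of $X_1,\dots,X_\ell$, and
$z''$ the others. In $A/(z)$, the Jacobian of our relations with respect to
$z'$ is $-(D_iX_j)$, where in the two cases
\[
D_iU=\Delta^{-1}\sum_{w\in W/\langle s_{\alpha_i}\rangle}\operatorname{sgn}(w)\,
e^{w(\rho-\omega_i)}\,\partial_{w\alpha_i^\vee}U,\qquad
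D_iU=\sw(e^\rho\partial_{\gamma_i}U).
\]
The first formula uses $(1-e^{-\alpha})^{-1}+(1-e^{\alpha})^{-1}=1$.

This matrix is invertible over $R_G$. For fundamental $X_i,X_j$, the exponents
in $\Delta D_iX_j$ are dominated by $\rho-\omega_i+\omega_j$, which occurs with
coefficient $\delta_{ij}$. Every non-zero anti-invariant has an exponent of
height at least that of $\rho$. So $D_iX_j=\delta_{ij}$ whenever $\omega_j$ has
height at most that of $\omega_i$. For a character $X_j$ we have
$D_iX_j=\delta_{ij}X_j$ for all $i$. The matrix is thus triangular, with units
on the diagonal.

By Nakayama's lemma, it suffices to invert $\Delta^2\det H$ in the generic
fibre of $A\otimes\Bbbk$ over $\Bbbk[[z]]$, where $\Bbbk$ is a large finite
field of characteristic $p$. Let $A'$ be a local factor of $A\otimes\Bbbk$,
and $\widehat R$ the completion of $R_G\otimes\Bbbk$ at its closed point.
Solving our relations for $z'$ presents $A'$ as a quotient of
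$\widehat R[[z'']]$, a domain of dimension $m$. A proper quotient has smaller
dimension, and its generic fibre is empty. We may therefore assume that
$A'=\widehat R[[z'']]$. The generic fibre is then a field, in which
$\Delta^2\ne0$. It remains to see that $\det H\ne0$.

Let $u\in T$ lie over the geometric generic point of $\widehat R$. It is
regular, so the functions $x_i=X_i-X_i(u)$ are local coordinates at $u$. We
keep $u$ fixed and vary $z''$ near $0$, with $z'$ determined by our relations;
then $\chi^\gamma(u)=1$ throughout. The variable attached to $V$ changes
$\log\chi$, to first order, by the $1$-form $-dV$. Give two spare copies of
$X_i$ opposite variables $\pm z$ and use $z^2$ as a parameter. They contribute
$\prod_\mu(1-z^2e^{2\mu})^{\mu(\gamma)}$ to $\chi^\gamma$, and the first-order
change is
\[
-\sum\nolimits_{\mu\in X_i}e^{2\mu}\mu=d(\lambda^2X_i)-X_i\,dX_i .
\]
By our choice of list, the span of all these $1$-forms contains $d(x_ix_j)$
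for $i<j$, and $x_i\,dx_i$. The latter forms vanish at $u$, so in the
corresponding directions $z'$ is constant to first order. The change in $H(u)$
is then minus the derivative of the form at $u$. These derivatives are a basis
of the symmetric bilinear forms, also when $p=2$. Hence the entries of $H(u)$
on and above the diagonal, less their constant terms, are part of a system of
formal parameters. In particular $\det H(u)\ne0$.
\end{proof}

\section{Proof of the index formulae}\label{s5}

Let $\mathbb O$ be a good ring. In the next two propositions, indexes are
tensored with $\mathbb O$ over $\Z[[z]]$.

\begin{proposition}\label{one}
For any $x:S\to\Sigma$ there are classes $c_f$, independent of $U$, with
\[
\Ind_S(\cW\otimes E^*_xU)=\sum\nolimits_fc_f\cdot\partial_U\Phi_f .
\]
In $\partial_U\Phi_f$, the variables $t_i,\ep,\eta$ stand for
$t_ix^*a_i$, $x^*\ep$, $x^*\eta$.
\end{proposition}

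\begin{proof}
Let $Q$ be the quotient of the module $R_G[[z]]\otimes\mathbb O[t,\ep,\eta]$
by the images under $\sw$ of the elements \eqref{rel}. The index factors
through $Q$, by Proposition~\ref{sym}. Modulo the nilpotent ideal
$(t,\ep,\eta)$, this module is $A\otimes\mathbb O=\prod_f\mathbb O$. It is
therefore generated by lifts of the idempotents. The functionals
$U\mapsto\partial_U\Phi_f$ take values in $\mathbb O[t,\ep,\eta]$ by
\S\ref{denom}, and factor through $Q$ by Lemma~\ref{gauss}. Their matrix on
our generators is the identity modulo nilpotents. So $Q$ is free, and these
functionals form a basis of its dual.
\end{proof}

\begin{proposition}\label{overO}
Formula \eqref{formula} holds in $K_0(S)[[z]]\otimes\mathbb O$.
\end{proposition}

\begin{proof}
By Lemma~\ref{split}, we can choose $e_f\in R_G\otimes\mathbb O$ equal to $1$
to high order at $f_z$, and to $0$ to high order at the other regular classes.
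Over the base $\Sigma\times S$, let $x$ be the projection to $\Sigma$ and $x_0$
a constant map. Put
\[
\langle U,U'\rangle=\Ind_{\Sigma\times S}(\cW\otimes E^*_xU\otimes E^*_{x_0}U').
\]
Either factor can be absorbed into $\cW$, at the cost of one more variable
$t_i$. Proposition~\ref{one} then shows that the bracket sees only finite jets
of each argument at the $f_z$. Inside the bracket, $e_f$ is thus idempotent,
and $D=e_f\otimes1-1\otimes e_f$ satisfies $D^3=D$. By Lemma~\ref{nil}, the
bracket vanishes on multiples of a high power of $D$, hence on multiples of
$D$. Using Proposition~\ref{one} again,
\[
\langle U,e_f\rangle=\langle Ue_f,1\rangle
=\langle e_f,1\rangle\,\partial_U\Phi_f
=\langle1,e_f\rangle\,\partial_U\Phi_f .
\]
Here $\langle1,e_f\rangle$ is the pull-back of
$\Ind_S(\cW\otimes E^*_{x_0}e_f)$. Multiply by $a$ and apply $\pi_!$:
\[
\Ind_S(\cW\otimes E^*_aU\otimes E^*_{x_0}e_f)
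=\Ind_S(\cW\otimes E^*_{x_0}e_f)\cdot\pi_!(a\,\partial_U\Phi_f).
\]
The $f$-term of \eqref{formula} obeys the same recursion in $n$, as one sees
by singling out the block which contains the new index. For $n=0$ the two agree
by \eqref{num}. Summing over $f$ completes the proof.
\end{proof}

Theorem~\ref{tame} follows from Proposition~\ref{good}(i): the sums over $f$
are Galois invariant, and the good ring is faithfully flat over $\Z[1/|F|]$.
For Theorem~\ref{main} we need two weight estimates. Put
$\cE=\bigotimes_iE^*_{a_i}U_i$.

\begin{lemma}\label{top}
Under the hypotheses of Theorem~\ref{main},
$\Ind_S(\cL\otimes\Lambda_z\otimes\cE)$ is a polynomial in $z$.

Suppose moreover that the $U_i$ are irreducible, and that the connected centre
of $G$ acts trivially on $\cL_0\otimes\cE$ over some component of $\fM$. Let
$r_j$ be the rank of $E^*_YV_j$ on that component. For large $\nu$, the
coefficient of $\prod_j(-z_j)^{r_j}$ is $\Ind_S(\cL_0\otimes\cE)$.

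The bounds on $\nu$ and on the degree do not involve $S$, the $a_i$ or the
moduli of $\Sigma$.
\end{lemma}

\begin{proof}
Let $V$ be one of the $V_j$. At a point of $\fZ_\xi$, let $H^0,H^1$ be the
cohomologies of $E^*_YV$, and $d_w$ the rank of $V_w$. By semi-stability, the
weight $w$ part of $H^0$ has dimension at most $d_w\max(0,w+\nu+g)$, and $H^1$
has only weights $w\le g-1-\nu<0$. The fibre of $\lambda^kE^*_YV$ is the sum of
the spaces $\lambda^{k-i}H^0\otimes\Sym^iH^1$, up to shifts.

Since $D_\Sigma V$ has weight $-\sum d_ww^2$, the weights of
$D_\Sigma V\otimes\lambda^kE^*_YV$ are at most $C|\xi|$, uniformly in $k$. So a
fixed finite set of strata contributes to \eqref{loc}. On each of them,
$\lambda^kE^*_YV$ vanishes or has arbitrarily negative weights for large $k$.
This proves the first claim.

For the second, admissibility implies that the central weight of $\cL_0$, or
of $\cL$, determines the component. So only the given component contributes to
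either index. As $\bigotimes\det V_j$ is trivial, we have
$\bigotimes D_\Sigma V_j\cong\bigotimes\det^{-1}E^*_YV_j$, and the two
integrands differ by the factor
\[
\mathcal N=\bigotimes\nolimits_j\lambda^{r_j}E^*_YV_j\otimes\det{}^{-1}E^*_YV_j .
\]
On a stratum where all weights of the $V_j$ satisfy $w+\nu>g-1$, the
$E^*_YV_j$ are vector bundles and $\mathcal N$ is trivial. On the other strata,
$\nu$ and the $r_j$ are at most $C(1+|\xi|)$. Replacing each $w$ by $w'=w+\nu$
does not affect the weights of $\mathcal N$. The weights of its $j$th factor are
therefore at most
\[
\sum\nolimits_{w'>0}d_ww'(w'+g)+r_jg-\sum\nolimits_wd_ww'^{\,2}\le C(1+|\xi|),
\]
with $C$ independent of $\nu$. Both indexes thus come from a finite set of
strata independent of $\nu$. For large $\nu$, $\mathcal N$ is trivial on all of
them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $f_z$ are integral over the normal domain $\Z[[z]]$, and the set of regular
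ones is defined over its fraction field. Hence $\delta\in\Z[[z]]$, and by
\S\ref{denom} the coefficients in \eqref{formula} lie in
$\Z[[z]][\delta^{-1}]$. By Lemma~\ref{split} and Proposition~\ref{good}(ii),
$\delta$ is a unit in each $\mathbb O_p$. This ring is finite and free over the
discrete valuation ring $\Z[[z]]_{(p)}$, so (i) follows.

Let $\beta\in K_0(S)[[z]]$ be $\delta^N$ times the difference of the two sides
of \eqref{formula}. By Proposition~\ref{overO} and faithful flatness, for each
$p$ it is annihilated by a series which is non-zero modulo $p$. Such a series
acts injectively on $\Z[[z]]$ and on every $(\Z/p^k)[[z]]$. By Lemma~\ref{top},
the coefficients of $\beta$ lie in a finitely generated subgroup of $K_0(S)$.
Decomposing this into cyclic groups, we get $\beta=0$. The same argument shows
that $\delta^N$ annihilates no non-zero polynomial, which gives uniqueness.
\end{proof}

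\begin{proof}[Proof of Corollary \ref{integers}]
We may take the $U_i$ irreducible. If no component has central weight zero, the
index vanishes. Otherwise Lemma~\ref{top} applies; let $k$ bound the degree of
the polynomial. The order of $\delta^N$ modulo $p$ is finite and bounded in
$p$. So for large $k'$, multiplication by $\delta^N$, from integer polynomials
of degree $\le k$ to $\Z[z]/(z)^{k'}$, is injective modulo every prime. It
therefore has a left inverse over $\Z$. Apply this to the identity of
Theorem~\ref{main} and extract the required coefficient. For $g\ne1$ we can
take $Y$ to be a power of $\sqrt K$, and then $\eta$ is a multiple of $\ep$.
\end{proof}

\section{K\"ahler differentials}\label{s6}

From now on $G=\GL(r)$, $E$ is the universal vector bundle, and
$\cL=(D_\Sigma\C^r)^k$ with $k>0$. Fix a prime $p\nmid k$ and a point
$x_0\in\Sigma$. Let $R=R_G$ be the ring of symmetric Laurent polynomials in
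$u_1,\dots,u_r$. With a single variable $z$, put
\[
I_S(\cE)=\Ind_S(\cL\otimes\lambda_{-z}\Omega\otimes\cE)\in K_0(S)[[z]].
\]
We want its order of vanishing at $z=1$. For an integral result, $\cE$ must
include exterior powers of the $E^*_aU$. These come from symmetric powers of
$\Sigma$, so we adapt the argument of \S\ref{s5} to unordered points.

\sub{Local sheaves.}
Let $S$ be smooth, connected and projective, and let $D\subset\Sigma\times S$
be a relative effective divisor containing $x_0\times S$. A \emph{local sheaf}
is a coherent sheaf $\cF$ on $S$ with an action of the group scheme of
automorphisms of $\cO_{ND}^{\oplus r}$, for some $N$. Restriction of $E$ to $ND$
associates to it a moderate sheaf on $\fM\times S$, so $I_S(\cF)$ is defined.
It is additive and commutes with proper direct images in $S$.

Let $O$ be the set of geometric points of $D$ over the generic point of $S$,
and $\Gamma$ the finite Galois group permuting them faithfully. The generic
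fibre of $\cF$ represents a group whose reductive quotient is a product of Weil
restrictions of $G$. Its character, the \emph{generic class} of $\cF$, lies in
$\cR=(R^{\otimes O})^\Gamma$. An orbit $o\subset O$ gives a norm map
$N_o:R[z]\to\cR[z]$, $U\mapsto U^{\otimes o}$. Since $\Gamma$ permutes the basis
of irreducible characters, $\cR$ is spanned by products of norms of
representations, and by transfers of such products from proper subgroups of
$\Gamma$. Equivariant coherent sheaves extend from the generic point, so $\cR$
is the Grothendieck group of local sheaves modulo torsion sheaves.

\sub{Hecke relations.}
For a representation $\varphi$ of $\GL(l)\times\GL(r-l)$, define elements of
$R[z]$ by summing over decompositions $I\sqcup J$ of $\{1,\dots,r\}$ with
$|I|=l$:
\[
w^+_\varphi=\sum_I\varphi(u_I;u_J)\prod_{i\in I}u_i^k
\prod_{i\in I,\,j\in J}\frac{u_i-zu_j}{u_i-u_j},\qquad
w^-_\varphi=\sum_I\varphi(u_I;u_J)\prod_{i\in I,\,j\in J}\frac{u_j-zu_i}{u_j-u_i}.
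\]

\begin{proposition}\label{hecke}
For every $\beta\in\cR$, orbit $o$ and representation $\varphi$, some
$\Z[z]$-combination of local sheaves has generic class
$\beta\,(N_ow^+_\varphi-N_ow^-_\varphi)$ and is annihilated by $I_S$.
\end{proposition}

\begin{proof}
Consider the stack $\mathfrak H$ over $S$ of triples $(E,E',\mathfrak a)$ of
vector bundles with
\[
E(-D)\subset E'\subset E,\qquad
\End E(-D)+\End E'(-D)\subset\mathfrak a\subset\End E\cap\End E',
\]
where $E/E'$, $\End E/\mathfrak a$ and $\End E'/\mathfrak a$ are flat over the
base. The last two quotients push down to vector bundles $Q_+,Q_-$ on
$\mathfrak H$. The maps $\mathsf p_+,\mathsf p_-:\mathfrak H\to\fM\times S$
recording $E$ and $E'$ are projective, being closed in iterated Quot schemes.
Each is a flat base change of the same construction on the formal neighbourhood
of $D$. So a coherent sheaf $\mathcal X$ on that local version of $\mathfrak H$
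has local direct images under both maps.

The complex $\Omega_{\mathfrak a}=(R\pi_*\mathfrak a[1])^\vee$ lies in two
triangles $\mathsf p_\pm^*\Omega\to\Omega_{\mathfrak a}\to Q_\pm^\vee$. Also
$\mathsf p_-^*\cL=\mathsf p_+^*\cL\otimes\det^k\pi_!(E/E')$. Computing the
index of $\mathsf p_-^*\cL\otimes\lambda_{-z}\Omega_{\mathfrak a}\otimes\mathcal X$
through either projection gives
\[
I_S\Big(R\mathsf p_{+*}\big(\mathcal X\otimes\det{}^k\pi_!(E/E')\otimes
\lambda_{-z}Q_+^\vee\big)\Big)
=I_S\Big(R\mathsf p_{-*}\big(\mathcal X\otimes\lambda_{-z}Q_-^\vee\big)\Big).
\]

Over the generic point of $S$, take the closed locus where $E/E'$ is a vector
space of dimension $l$ at the points of $o$, vanishes elsewhere, and
$\mathfrak a=\End E\cap\End E'$. The geometric fibres of $\mathsf p_\pm$ there
are products of Grassmannians indexed by $o$, with tangent bundles $Q_\pm$. Let
$\mathcal X$ extend, from this locus, the product of $\mathsf p_+^*\beta$ with
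the norm of the bundle defined by $\varphi$. At the torus-fixed point $I$ of a
Grassmannian, the cotangent weights are $u_j/u_i$ for $\mathsf p_+$ and
$u_i/u_j$ for $\mathsf p_-$. The fibres of $E$ and $E'$ have the same weights.
By the fixed-point formula, the two sides have generic classes
$\beta N_ow^\pm_\varphi$.
\end{proof}

Let $A_k$ be the quotient of $R[z]$ by all $w^+_\varphi-w^-_\varphi$, and put
$n_k=\binom{r+k-1}{r}$. This algebra is a form of Korff's deformed Verlinde
algebra \cite{ko}, and the orthogonality used in Lemma~\ref{numerical} is of
the kind found by van Diejen \cite{vd}. We prove what we need.

\begin{lemma}\label{etale}
$A_k$ is finite over $\Z[z]$, and $A_k/(p,1-z)$ is reduced of dimension $n_k$.
\end{lemma}

\begin{proof}
For $\varphi=1$, the element $w^-_\varphi$ lies in $\Z[z]$, while $w^+_\varphi$
is the Hall--Littlewood polynomial with leading monomial $(u_1\cdots u_l)^k$
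\cite[Ch.~III]{ma}. A monomial symmetric function whose exponents satisfy
$\mu_l-\mu_{l+1}\ge k$ can thus be reduced to ones of smaller height. The case
$l=r$ gives $(u_1\cdots u_r)^k=1$, and finiteness follows.

Now set $z=1$ and work over $\overline{\mathbb F}_p$. Then $R$ is spanned by the
products $\prod_ib(u_i)$, for Laurent polynomials $b$. Taking
$\varphi=\prod_Ia(u_i)\prod_Jb(u_j)$ and summing over $l$ gives the relation
\[
\prod\nolimits_i\big(b(u_i)+a(u_i)u_i^k\big)=\prod\nolimits_i\big(b(u_i)+a(u_i)\big).
\]
So polynomials $b$ of degree $<k$ suffice, and the dimension is at most $n_k$.
But the $n_k$ unordered $r$-tuples of $k$th roots of unity are distinct points
which satisfy all the relations.
\end{proof}

\begin{lemma}\label{numerical}
For $g\ge1$ and $U\in R$, we have
$I_{\rm pt}(E^*_{x_0}U)\in(1-z)^{r(g-1)}\Z[z]$.
\end{lemma}

\begin{proof}
We have $\Omega=E^*_Y\fg$ with $Y=\sqrt K$. By \eqref{num}, the index is
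$\sum_f\kappa_f^{\,g-1}U(f_z)$ in every genus, with $\kappa_f\ne0$ independent
of $g$. The $f$ are the sets of distinct $u_i$ with
$u_i^{k+r}=(-1)^{r-1}u_1\cdots u_r$. There are
$\frac k{k+r}\binom{k+r}r=n_k$ of them. Proposition~\ref{hecke}, with $S$ a
point, shows that each $f_z$ is a point of $A_k$. By Lemma~\ref{etale} they
exhaust $A_k\otimes\mathbb Q(z)$. Thus $\sum_fU(f_z)$ is a trace, and it lies
in $\Z[z]$ because it is integral over that ring.

To find $\kappa_f$, use genus $0$. Let $P_\mu$ be the $n_k$ Hall--Littlewood
polynomials with $k>\mu_1\ge\dots\ge\mu_r\ge0$, and let
$U=P_\mu(u)P_{\mu'}(u^{-1})$. On a stratum $\xi\in\Z^r\setminus0$, the weights
of $\cL\otimes E^*_{x_0}U$ are less than $-k\sum\xi_i^2+k\sum|\xi_i|\le0$. By
\S\ref{strata}(c), only the trivial bundle contributes. The torus orthogonality
of the $P_\mu$ \cite[Ch.~VI, \S9]{ma} gives
\[
\sum\nolimits_f\kappa_f^{-1}P_\mu(f_z)P_{\mu'}(f_z^{-1})
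=\sum\nolimits_jz^j\dim(\Sym^j\fg\otimes U)^G=\delta_{\mu\mu'}/b_\mu .
\]
Here $b_\mu$ is the product of $(1-z)\cdots(1-z^i)$ over the multiplicities $i$
of the entries of $\mu$, zero included. It is divisible by $(1-z)^r$. Inverting
this identity of square matrices,
$\kappa_f=\sum_\mu b_\mu P_\mu(f_z)P_\mu(f_z^{-1})$. So $\kappa_f$ is the value
at $f_z$ of a fixed element of $(1-z)^rR[z]$, and the lemma follows.
\end{proof}

Call a series in $K_0(S)[[z]]$ \emph{negligible} if its product with some
polynomial outside the ideal $(p,1-z)\subset\Z[z]$ lies in
$(1-z)^{r(g-1)}K_0(S)[z]$.

\begin{theorem}\label{negl}
If $g\ge1$, then $I_S(\cF)$ is negligible for every local sheaf $\cF$.
\end{theorem}

\begin{proof}
We use induction on $\dim S$, and then on $|\Gamma|$. Torsion sheaves are
covered by the induction, by d\'evissage and resolution of their supports.
Modulo negligible series, $I_S$ is therefore a $\Z[z]$-linear functional on
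$\cR[z]$. It vanishes on the following ideals.

First, on the transfers from proper subgroups of $\Gamma$. These are generic
classes of direct images from generically finite covers of $S$ with smaller
Galois group.

Second, on the ideal generated by the $N_o(w^+_\varphi-w^-_\varphi)$. Indeed,
$N_o$ is a ring homomorphism modulo transfers, since no non-empty proper subset
of $o$ is $\Gamma$-stable. So Proposition~\ref{hecke} applies.

Third, on a power of the kernel $\mathfrak j$ of the multiplication map
$\cR\to R$. After blowing up $S$, any $\beta\in\mathfrak j$ is the generic class
of a difference of locally free local sheaves. This difference is null: its
character on a diagonalisable group of automorphisms of $E$ is constant along
$S$, and vanishes at the general point. Now use Lemma~\ref{nil} and the finite
generation of $\mathfrak j$.

Let $B$ be the quotient of $\cR[z]$ by the three ideals, and $B_0\subset B$ the
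image of the factor $R[z]$ at $x_0$. Then $B_0$ is a quotient of $A_k$, and
$B=B_0+\mathfrak jB$ with $\mathfrak jB$ nilpotent. So $B$ is finite over
$\Z[z]$. The norms present $B/(p,1-z)$ as a quotient of
$\bigotimes_oA_k/(p,1-z)$, which is a product of fields by Lemma~\ref{etale}.
Hence $\mathfrak jB\subset(p,1-z)B$. By Nakayama's lemma, $B/B_0$ is annihilated
by a polynomial outside $(p,1-z)$. On $B_0$, the index is negligible by
Lemma~\ref{numerical}.
\end{proof}

\section{The Newstead--Ramanan conjecture in algebraic $K$-theory}

Let $g\ge2$, and let $M$ be the moduli space of stable vector bundles of rank
$r$ and degree $d$ prime to $r$. It is smooth and projective, of dimension
$r^2(g-1)+1$. Its $\gamma$-classes are defined by
$\sum_i\gamma^i(M)t^i=(1-t)^{\dim M}\lambda_{t/(1-t)}(TM)$.

\begin{theorem}\label{nr}
In $K_0(M)$, with integer coefficients, $\gamma^i(M)=0$ for $i>r(r-1)(g-1)$.
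The same holds for the moduli space with fixed determinant.
\end{theorem}

\begin{proof}
The second space has trivial normal bundle in the first, so we need only treat
$M$. After dualising, the claim is that $(1-z)^{r(g-1)+1}$ divides
$\lambda_{-z}\Omega_M$ in $K_0(M)[z]$.

We describe the diagonal by the method of \cite{es,be}. Let $\cU$ be a
universal bundle, and represent $R\pi_*\mathcal Hom(\cU_1,\cU_2)$ on
$M\times M$ by a complex of bundles $C^0\to C^1$. On the bundle of lines in
$C^0$, the induced section of $C^1(1)$ vanishes on the scheme of isomorphisms
up to scale. This is a copy of the diagonal, of the expected codimension, and
$\cO(1)$ is trivial on it. Twist the Koszul complex by $\cO(b)$, with
$b\ge\operatorname{rk}C^1$, and push it down. By Serre duality,
\[
[\cO_{\rm diag}]=(-1)^b\,\lambda^bR\pi_*(\cU_1\otimes\cU_2^\vee\otimes K).
\]

Choose $b\equiv d\pmod r$. Given $p$, choose $k>br^2$ with
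$k\equiv1\pmod{rp}$. On $\fM\times M$, put
\[
\cE=\lambda^bR\pi_*(E\otimes\cU^\vee\otimes K)\otimes(\det E_{x_0})^{(kd-b)/r}.
\]
The first factor is the sign-isotypic part of a direct image from $\Sigma^b$.
So $\cE$ is the direct image of a local sheaf on $\Sym^b\Sigma\times M$, and
$I_M(\cE)$ is negligible by Theorem~\ref{negl}.

The centre acts trivially on $\cL\otimes\cE$ only in degree $d$. On an unstable
stratum of that degree, put $\xi'=\xi-(d/r,\dots,d/r)$, so that
$|\xi'|\ge r^{-2}$. The weights of $\cL\otimes\cE$ are at most
$-k|\xi'|^2+b|\xi'|<0$. By \S\ref{strata}(c), only the stable locus
$M\times B\mathbb G_m$ contributes. There $[\Omega]=[\Omega_M]-1$, and so
\[
I_M(\cE)=\pm\,\mathcal N\cdot\lambda_{-z}\Omega_M/(1-z)
\]
for a line bundle $\mathcal N$ on $M$. Consider the annihilator in $\Z[z]$ of
the class of $\lambda_{-z}\Omega_M$ in $K_0(M)[z]/(1-z)^{r(g-1)+1}$. It contains
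a power of $1-z$, and we have shown that it lies in none of the ideals
$(p,1-z)$. It is therefore the unit ideal.
\end{proof}

\begin{remark}
Applying $c_i$ to $\gamma^i(M)$ gives $(i-1)!\,c_i(M)=0$ in the integral Chow
ring, in the same range. We do not know whether the factorial can be removed.
Nor do we prove Theorem~\ref{nr} for other groups, where we lack an integral
description of the diagonal.
\end{remark}

\end{document}
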